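\documentclass[11pt]{article}
\usepackage[textwidth=5.5in,textheight=9.0in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{aside}[theorem]{Aside}
\newtheorem{para}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\Dbc}{\mathsf{D}^b_c}
\newcommand{\Ha}{H_{\mathrm{abs}}}
\newcommand{\Ny}{\mathcal{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
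\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{A short proof of the special value formula\\ for motivic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne and Ramachandran conjectured a formula for the special values of the
zeta function of a motivic complex over a finite field, and deduced it from
the conjectures of Tate and Beilinson. We give a short proof of their theorem,
including its $p$-part. One identity between correspondences gives finite
generation. The pole is then removed inside the motivic category, and what
remains at each prime is the computation of an index.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A motivating example}

Let $k$ be a field with $q=p^a$ elements. The zeta function of $\Spec k$ is
$1/(1-t)$. In weight $r>0$, its only nonzero Weil-\'etale motivic cohomology
group is $H^1$, which has order $q^r-1$, and
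\[
Z(\Spec k,q^{-r})=\frac{1}{q^r-1}\cdot q^r .
\]
The first factor is an Euler characteristic. The second accounts for the
denominator in the Frobenius eigenvalue $q^{-r}$. Behind both lies the fact
that the determinant of a map of lattices is, up to a unit, the order of its
cokernel.

The conjecture of Artin and Tate (Tate 1966) is a formula of the same kind for
a surface, at a point where the zeta function has a pole. Milne (1986) treated
smooth projective varieties of any dimension. Milne and Ramachandran (2013),
cited below as MR, extended the formula to motivic complexes and deduced it
from the Tate and Beilinson conjectures. We show that their theorem needs
little more than the fact about lattices.

\subsection{Statement of the theorem}

Let $\DM(k)$ be a triangulated category of motivic complexes as in MR, \S6.
The properties that we use are listed in \S2. There are realization functors
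\[
r_\ell\colon\DM(k)\to\Dbc(k,\Z_\ell)\quad(\ell\ne p),\qquad
r_p\colon\DM(k)\to\Dbc(R),
\]
where $R$ is the Raynaud ring. An object $P$ has a zeta function $Z(P,t)$,
geometric $\Q_\ell$-cohomology groups $H^j_\ell(P)$, and Hodge numbers
$h^{i,j}(r_pP)$. Put
\[
\chi(P,r)=\sum_{i\le r}\sum_j(-1)^{i+j}(r-i)\,h^{i,j}(r_pP).
\]
For objects $M$ and $N$, the groups $\Ext^j(M,N(r))$ form a complex
$E(M,N,r)$. Its differential is the product with the canonical class in $H^1$
of the Weil group of $k$.

Let $X$ be a smooth projective variety over $k$, not necessarily geometrically
connected. The \emph{Beilinson conjecture} asserts that a numerically trivial
class in $\CH^*(X)_\Q$ is zero. The \emph{Tate conjecture} asserts that the
order of the pole of $Z(X,t)$ at $q^{-r}$ is the rank of $\CH^r(X)$ modulo
numerical equivalence. This is the version used in MR (6.2). Given the
Beilinson conjecture, it is equivalent to the surjectivity of the cycle class
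map (Tate 1994, Theorem 2.9).

\begin{theorem}[Milne and Ramachandran]\label{main}
Assume the Tate and Beilinson conjectures for the smooth projective varieties
over $k$. Let $M,N\in\DM(k)$ and $r\in\Z$, and put
$P=R\underline{\Hom}(M,N)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The group $\bigoplus_j\Ext^j(M,N(r))$ is finitely generated, and
\[
\sum\nolimits_j(-1)^j\rank\Ext^j(M,N(r))=0.
\]
\end{enumerate}
Suppose also that
\begin{enumerate}
\item[\textup{(S)}] for some $\ell\ne p$, the minimum polynomial of Frobenius
on $H^*_\ell(P)$ is not divisible by $(t-q^r)^2$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item The order of the pole of $Z(P,t)$ at $t=q^{-r}$ is
\[
\rho=\sum\nolimits_j(-1)^{j+1}j\rank\Ext^j(M,N(r)).
\]
\item The complex $E(M,N,r)$ has finite cohomology groups. If
$\chi^\times(M,N(r))$ is the alternating product of their orders, then
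\[
\Bigl|\lim_{t\to q^{-r}}Z(P,t)(1-q^rt)^\rho\Bigr|
=\chi^\times(M,N(r))\cdot q^{\chi(P,r)}.
\]
\end{enumerate}
\end{theorem}

Statements (a), (b), (c) make up Conjecture 1.1 of MR. Call $P$
\emph{geometric} if, for some $\ell\neq p$ and some finite extension $k'$ of
$k$, the $\Gal(\bar k/k')$-module $H^*_\ell(P)$ is the realization of an
object of Voevodsky's category $\DM_{\mathrm{gm}}(k',\Q)$. The objects that MR
build from Voevodsky's geometric motives (MR, \S6.1 and \S7) have this
property, as do their internal Homs.

\begin{theorem}\label{geom}
Assume the same two conjectures. If $P$ is geometric, then \textup{(S)} holds
for every $r$, and hence so do \textup{(a)}, \textup{(b)}, \textup{(c)}.
\end{theorem}

\subsection{Outline of the proof}

In \S\S3 and 4 we prove the local formulas, but only when the $\Ext$ groups
are finite. At $p$ we write $R\Hom$ as the fibre of a difference
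$\alpha-\beta$ of two explicit maps. The quotient $\beta\alpha^{-1}$ is the
Frobenius, and the index of $\alpha$ is $q^{\chi(P,r)}$.

In \S5 we prove finite generation. On the absolute cohomology of a smooth
projective variety, multiplication by some nonzero integer factors through the
cohomology of finitely many points. This controls all primes at once.

In \S6 we map shifted copies of the identity object to $P$ so that the cone
has finite cohomology. This removes the pole and changes neither side of (c).
Section 7 proves Theorem \ref{geom}.

\subsection{Notes}

\begin{para}
Theorem \ref{main} is Theorem 6.21 of MR, read together with their Theorem
6.8, to which it refers. There the Frobenius of $P$ is assumed to be
semisimple, which implies (S). Moreover, the groups are shown to be finite
only one prime at a time, unless the rational category is also assumed to be
semisimple. We do not need this second assumption. Like MR's theorem, ours is
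about any category with the stated properties, and we do not revisit the
construction of such a category.
\end{para}

\begin{para}
Condition (S) cannot be omitted. Let $\theta$ generate
$\Ext^1(\one,\one)\simeq\Z$, and form the triangle
$\one\to U\to\one\xrightarrow{\theta}\one[1]$. Then $\Ext^j(\one,U)$ is $\Z$
for $j=0,1$ and zero otherwise, while $Z(U,t)=(1-t)^{-2}$. So (b) fails for
$U$ (compare Hyslop 2024, \S2.2). The same triangle shows that $\DM(k)_\Q$ is
never semisimple. MR's semisimplicity assumption should therefore be read over
$\bar k$, which is where they use it (MR, 6.7).
\end{para}

\begin{para}
At $p$, the proof in MR rests on a separate article (Milne and Ramachandran
2015). That article uses dominoes, slopes, Hodge--Witt numbers, and descent
from $\bar k$. Mondal (2025) proves a more general formula for $F$-gauges by
reduction to $p$-divisible groups. Illusie (2026) proves its counterpart in
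$\Dbc(R)$ by Ekedahl's d\'evissage, and Zhang (2026) shows that the two are
equivalent. The global part of MR uses Gabber's theorem on torsion, Gabber's
refinement of de Jong's theorem, Ulm subgroups, and a transfer of the Tate
conjecture from $\ell$ to $p$. None of these is used here. Our deep inputs are
Deligne's theorem on the eigenvalues of Frobenius and, through (D5) below, de
Jong's theorem.
\end{para}

\begin{para}
Most of the individual devices are known. The complexes $\Ny^n$ of \S4 are due
to Nygaard (1981) and, in this generality, to Ekedahl (1986). Lemma \ref{ext}
is Ekedahl's (1985), and the resolution of $R_1$ is that of Illusie and
Raynaud (1983); we include proofs. Morin (2016) identified Milne's power of
$q$ with the Euler characteristic of a truncated derived de Rham complex.

The work closest to \S\S4 and 6 is Hyslop (2024). For schemes and $F$-gauges
over $\mathbb{F}_p$, he obtains that power from the Nygaard filtration, and he
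defines $\chi^\times$ by splitting off the identity object in a Grothendieck
group. The triangle of \S6 is predicted in MR (1.9) as an explanation of (a)
and (b).

Bounding motivic cohomology by a polynomial in Frobenius is the method of
Soul\'e (1984) and Geisser (1998). For smooth projective varieties, finite
generation under these conjectures is due to Kahn (2003) and Geisser (2004);
see also the addendum to Milne (1986). For statements related to \S7, see Kahn
(2012). Our contribution is the short route through these ideas. In
particular, removing the pole before realizing means that the $p$-adic
argument needs no Galois cohomology, no cup product, and no semisimplicity,
and can be run directly from the relations in $R$.
\end{para}

\subsection{Notations}

The letter $l$ stands for any prime and $\ell$ for a prime other than $p$. We
normalize $|l|_l=1/l$, and $[A]$ is the order of a finite group $A$. We write
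$H^*=\bigoplus_jH^j$, so that finite generation of $H^*$ includes the
vanishing of almost all $H^j$. We put $\Fib(u)=\Cone(u)[-1]$, and $C/m$ is the
cone of multiplication by $m$ on $C$. When the groups are finite, we set
\[
\chi^\times(C)=\prod\nolimits_j[H^j(C)]^{(-1)^j},\qquad
\chi^\times(u)=\chi^\times(\Cone(u)).
\]
These are multiplicative in triangles and in composites respectively. On
$\ell$-adic cohomology, Frobenius always means the geometric Frobenius.

\section{The category $\DM(k)$}

In $\DM(k)$, and in each of the local categories, we write $\one$ for the
identity object and put $\Ha^j(P)=\Hom(\one,P[j])$. The category $\DM(k)_\Q$
is obtained by tensoring the Hom groups with $\Q$. We use only the following
properties.

\begin{enumerate}[label=(D\arabic*)]
\item \emph{Realizations.} The category $\DM(k)$ and the exact functors $r_l$
have dg enhancements, and the $r_l$ preserve $\one$ and Tate twists. Each $P$
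has a zeta function $Z(P,t)\in\Q(t)$, equal to $Z(r_lP,t)$ for all $l$.

\item \emph{The complex $E$.} The groups $\Ha^j(P)$ form a complex $E(P)$,
which is functorial in $P$ and compatible with shifts up to sign, and
$E(M,N,r)=E(R\underline{\Hom}(M,N)(r))$. The complex $E(\one)$ is
$\Z\xrightarrow{\ \sim\ }\Z$, in degrees $0$ and $1$. For $\ell\ne p$, the
functor $r_\ell$ maps $E(P)$ to the complex $E(r_\ell P)$ of \S3.

\item \emph{Rigidity.} The map $\Ha^*(P/l)\to\Ha^*((r_lP)/l)$ is bijective for
all $P$ and $l$.

\item \emph{Varieties.} There is a contravariant functor $X\mapsto hX$ on
smooth projective varieties, with $h(\Spec k)=\one$. For $r\ge0$, the
Frobenius endomorphism $\pi$ of $X$ acts on $\Ha^*(hX(r))$ as $q^r$. The
functor extends to correspondences: classes in
$\CH^{\dim X+s}(X\times Y)_\Q$ give morphisms $hX\to hY(s)[2s]$ in
$\DM(k)_\Q$, compatibly with sums and composition.

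\item \emph{Generation.} The objects $hX(r)$, with $X$ connected, smooth and
projective and $r\ge0$, generate $\DM(k)_\Q$ under shifts, cones and direct
summands.
\end{enumerate}

\begin{para}
All of these belong to the setting of MR's theorem. For (D1) and (D2), see MR,
1.9, \S2 and \S6.4. For (D3), see MR, \S6.5. Correspondences enter in MR,
6.18. The assertion about $\pi$ holds because Frobenius commutes with
morphisms $\one(-r)\to hX[j]$ (MR, \S3.3).

In place of (D5), MR (6.20) assume generation by the motives of smooth
varieties. As in their Lemma 6.16, de Jong's theorem (1996) and the
localization triangles allow one to take the varieties projective when the
coefficients are rational. For Voevodsky's category, see Bondarko (2011).
Negative twists are not needed, because $hX(r-1)[-2]$ is a direct summand of
$h(X\times\mathbb{P}^1)(r)$.
\end{para}

\section{The local formula at $\ell$}

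We begin with the fact about lattices (compare Tate 1966, \S5). It will be
used at every prime.

\begin{lemma}\label{index}
Let $\alpha,\beta\colon A\to B$ be maps of complexes of $\Z_l$-modules, with
$H^*(A)$ and $H^*(B)$ finitely generated. Assume that $\alpha_\Q$ is a
quasi-isomorphism, and let $\varphi=\beta\alpha^{-1}$ act on $H^*(B)_\Q$. If
$C=\Fib(\alpha-\beta)$ has finite cohomology, then $1-\varphi$ is invertible
and
\[
\Bigl|\prod\nolimits_j\det\nolimits_{\Q_l}
(1-\varphi\mid H^j(B)_\Q)^{(-1)^{j+1}}\Bigr|_l^{-1}
=\chi^\times(C)\cdot\chi^\times(\alpha).
\]
\end{lemma}

\begin{proof}
Fix bases of the $H^j(A)$ and $H^j(B)$ modulo torsion. If $u\colon A\to B$ is
a rational quasi-isomorphism, then the snake lemma and the theory of
elementary divisors give
\[
\frac{[\Coker H^j(u)]}{[\Ker H^j(u)]}
=|\det H^j(u)|_l^{-1}\cdot
\frac{[H^j(B)_{\mathrm{tors}}]}{[H^j(A)_{\mathrm{tors}}]}.
\]
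The alternating product of the left sides is $\chi^\times(u)$. Divide the
resulting formula for $u=\alpha$ by that for $u=\alpha-\beta$, and note that
$\chi^\times(\alpha-\beta)=\chi^\times(C)^{-1}$.
\end{proof}

\begin{para}
An object $L$ of $\Dbc(k,\Z_\ell)$ has an underlying complex $\bar L$ of
$\Z_\ell$-modules, with $H^*(\bar L)$ finitely generated, on which the
Frobenius $\varphi$ acts. Put $Y^j=H^j(\bar L)_\Q$; for $L=r_\ell P$ this is
$H^j_\ell(P)$. Then
\[
Z(L,t)=\prod\nolimits_j\det(1-\varphi t\mid Y^j)^{(-1)^{j+1}}.
\]
The standard computation of the Galois cohomology of a finite field gives
\begin{equation}\label{galois}
R\Hom(\one,L)\simeq\Fib(1-\varphi\colon\bar L\to\bar L).
\end{equation}
Cup product with the canonical generator of $H^1(k,\Z_\ell)$ makes $\Ha^*(L)$
into a complex $E(L)$. This generator is, up to sign, the class of the
extension on which $\varphi$ acts by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. So, up to sign,
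the differential $\delta$ of $E(L)$ is induced by the composite
$\Fib(1-\varphi)\to\bar L\to\Fib(1-\varphi)[1]$.
\end{para}

\begin{proposition}\label{ell}
Let $L\in\Dbc(k,\Z_\ell)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The $\Z_\ell$-module $\Ha^*(L)$ is finitely generated, and
$\sum_j(-1)^j\rank\Ha^j(L)=0$.
\item If $\Ha^*(L)$ is finite, then $Z(L,1)\ne0,\infty$ and
$|Z(L,1)|_\ell^{-1}=\prod_j[\Ha^j(L)]^{(-1)^j}$.
\item The complex $E(L)_\Q$ is exact if and only if $(t-1)^2$ does not divide
the minimum polynomial of $\varphi$ on $Y^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (a) follows from \eqref{galois}, and (b) is Lemma \ref{index} with
$\alpha=1$ and $\beta=\varphi$. For (c), we get from \eqref{galois} exact
sequences
\[
0\to(Y^{j-1})_\varphi\to\Ha^j(L)_\Q\to(Y^j)^\varphi\to0 .
\]
In terms of these, $\delta^j$ is given by the natural map
$\varepsilon_j\colon(Y^j)^\varphi\to(Y^j)_\varphi$ from invariants to
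coinvariants. Thus
$\im\delta^{j-1}\subset(Y^{j-1})_\varphi\subset\Ker\delta^j$. Both inclusions
are equalities for all $j$ if and only if all the $\varepsilon_j$ are
bijective. This happens exactly when $\Ker(1-\varphi)\cap\im(1-\varphi)=0$.
\end{proof}

\section{The local formula at $p$}

\begin{para}
Let $W$ be the ring of Witt vectors of $k$, with Frobenius $\sigma$ and
fraction field $K$. The Raynaud ring $R$ is generated over $W$ by $F$ and $V$
in degree $0$ and $d$ in degree $1$. They are respectively $\sigma$-linear,
$\sigma^{-1}$-linear and linear, and
\[
FV=VF=p,\qquad d^2=0,\qquad FdV=d.
\]
It follows that $Vd=pdV$ and $dF=pFd$. As a $W$-module, $R$ is free on
\begin{equation}\label{basis}
F^m,\ F^md\quad(m\ge0),\qquad V^m,\ dV^m\quad(m>0)
\end{equation}
(Illusie and Raynaud 1983, I, \S1). Put $R_m=R/(V^mR+dV^mR)$.
\end{para}

\begin{para}\label{coh}
For a complex $L$ of graded left $R$-modules, let $L^i$ be the complex formed
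by the components of degree $i$. An object $L$ of $\Dbc(R)$ has the following
three properties (Illusie 1983, \S2), and we use no others.
\begin{itemize}
\item It is bounded: $H^j(L^i)=0$ for almost all $(i,j)$.
\item It is complete: $L\simeq R\varprojlim_m(R_m\otimes^{\mathbb L}_RL)$.
\item The numbers $h^{i,j}=\dim_kH^j((R_1\otimes_R^{\mathbb L}L)^i)$ are
finite, and almost all are zero.
\end{itemize}
The identity object is $W$, placed in degree $0$, with $F=\sigma$. Let $sL$ be
the total complex of $\cdots\to L^i\xrightarrow{d}L^{i+1}\to\cdots$. The maps
$p^iF$ on the $L^i_\Q$ define a $\sigma$-linear endomorphism $\varphi$ of
$(sL)_\Q$, and
\[
Z(L,t)=\prod\nolimits_j\det\nolimits_K(1-\varphi^at\mid H^j(sL)_\Q)^{(-1)^{j+1}}.
\]
Define $\chi(L,r)$ from the $h^{i,j}$ as in the introduction. The Tate twist
is given by $L(r)^i=L^{i+r}[-r]$, and so
\begin{equation}\label{twist}
Z(L(r),t)=Z(L,q^{-r}t),\qquad\chi(L(r),0)=\chi(L,r).
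\end{equation}
\end{para}

\begin{proposition}\label{p}
Let $L\in\Dbc(R)$. The $\Z_p$-module $\Ha^*(L)$ is finitely generated. If it
is finite, then $Z(L,1)\ne0,\infty$ and
\[
|Z(L,1)|_p^{-1}=q^{\chi(L,0)}\prod\nolimits_j[\Ha^j(L)]^{(-1)^j}.
\]
\end{proposition}

We prove this in the rest of the section. After truncating in both directions,
we may assume that $L$ is a bounded complex and that $L^i=0$ for $|i|\ge c$,
for some $c>0$.

\begin{para}\label{complete}
Left multiplication by $V^m$ is zero on $R_m$, and so is $p^m=V^mF^m$.
Completeness therefore shows that $1-V$ is a quasi-isomorphism on each $L^i$,
and that $L$ is derived $p$-complete, i.e.,
$L\simeq R\varprojlim_mL/p^m$. The second property passes to $sL$ and to every
complex $R\Hom(Q,L)$.

We shall use the derived Nakayama lemma: if a complex $C$ of $\Z_p$-modules is
derived $p$-complete and $H^*(C/p)$ is zero (resp.\ finite), then $H^*(C)$ is
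zero (resp.\ finitely generated). For example, $1-pu$ is a quasi-isomorphism
for every endomorphism $u$ of $L^i$.
\end{para}

\begin{lemma}\label{ext}
$R\Hom(W,L)\simeq\Fib(1-F\colon L^0\to L^0)$.
\end{lemma}

\begin{proof}
Consider the complex of $p$-torsion-free graded left $R$-modules
\[
Q\colon\qquad0\to R\xrightarrow{x\mapsto x(1-F)}R
\xrightarrow{x\mapsto x\cdot1}W\to0 .
\]
Modulo $p$, right multiplication by $F$ sends $F^m$ to $F^{m+1}$ and kills the
other elements of the basis \eqref{basis}. Likewise, modulo $p$, the second
map sends $F^m$ to $1$ and kills the other elements. Hence $Q$ is exact modulo
$p$, and $R\Hom(Q,L)=0$ by Nakayama's lemma. Now use $R\Hom(R,L)=L^0$.
\end{proof}

\begin{para}
For $n\in\Z$, let $\Ny^n$ be the total complex of
\[
\cdots\xrightarrow{\ d\ }L^{n-2}\xrightarrow{\ d\ }L^{n-1}
\xrightarrow{\ dV\ }L^n\xrightarrow{\ d\ }L^{n+1}\xrightarrow{\ d\ }\cdots,
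\]
regarded as a complex of $\Z_p$-modules. Thus $\Ny^n=sL$ for $|n|\ge c$.
Define maps $v_n$ and $f_n$ by their effect on $L^i$:
\[
\begin{array}{l|ccc}
 & i<n & i=n & i>n\\ \hline
v_n\colon\Ny^{n+1}\to\Ny^n & p & V & 1\\
f_n\colon\Ny^n\to\Ny^{n+1} & 1 & F & p
\end{array}
\]
They are maps of complexes because $Vd=pdV$, $FdV=d$ and $VF=p$. Their
composite in either order is $p$.
\end{para}

\begin{lemma}\label{hodge}
The cone of $v_n$ has finite cohomology, and
\[
\log_q\chi^\times(v_n)=\sum_{i\le n}\sum_j(-1)^{i+j}h^{i,j}.
\]
\end{lemma}

\begin{proof}
Consider the commutative square
\begin{equation}\label{square}
\begin{tikzcd}
L^{n-1}\arrow[r,"F"]\arrow[d,"Fd"'] & L^{n-1}\arrow[d,"dV"]\\
L^n\arrow[r,"V"] & L^n.
\end{tikzcd}
\end{equation}
We claim that its total complex, with the lower right corner in degree $0$, is
$(R_1\otimes^{\mathbb L}_RL)^n$. It suffices to see that the same four left
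multiplications on $R$ give a free resolution of the right module $R_1$. Both
$F$ and $V$ are injective on $R$. By \eqref{basis}, $F$ is bijective in degree
$1$, so that $VR^1=pR^1$, and $R/FR$ has the $k$-basis $(V^m)_{m\ge0}$. Hence
$dV\colon R/FR\to R/VR$ is injective. Its cokernel is $R_1$, which proves the
claim.

For $n\le-c$, the map $v_n$ is the identity and both sides of the formula are
zero. We now use induction on $n$. The maps $f_n$ and $f_{n-1}$ induce a map
$\Cone(v_{n-1})\to\Cone(v_n)$, whose cone is the total complex $T$ of
\[
\Ny^n\xrightarrow{(v_{n-1},\,f_n)}\Ny^{n-1}\oplus\Ny^{n+1}
\xrightarrow{f_{n-1}-v_n}\Ny^n\qquad(\text{degrees }-2,-1,0).
\]
It suffices to show that $T\simeq(R_1\otimes^{\mathbb L}_RL)^n[-n]$.

The complex $T$ has one row $L^i\to L^i\oplus L^i\to L^i$ for each $i$. For
$i\ne n-1,n$, each of the two maps in the row has a component $\pm1$, and the
row is a split short exact sequence. Discarding these rows leaves
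\[
\begin{tikzcd}[column sep=6.5em]
L^{n-1}\arrow[r,"{x\mapsto(Vx,x)}"]\arrow[d,"dV"']
& L^{n-1}\oplus L^{n-1}\arrow[r,"{(y,z)\mapsto Fy-pz}"]\arrow[d,"d\oplus d"]
& L^{n-1}\arrow[d,"dV"]\\
L^n\arrow[r,"{x\mapsto(x,Fx)}"]
& L^n\oplus L^n\arrow[r,"{(y,z)\mapsto py-Vz}"]
& L^n.
\end{tikzcd}
\]
The upper row is quasi-isomorphic to its subcomplex
$0\to L^{n-1}\oplus0\xrightarrow{F}L^{n-1}$. The lower row is quasi-isomorphic
to its quotient $0\to L^n\xrightarrow{V}L^n$, by the map $(y,z)\mapsto Fy-z$.
What remains is the square \eqref{square}, with its lower right corner in
degree $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p}]
Define two maps $\Ny^0\to sL$ by
\[
\alpha=v_{-c}\cdots v_{-2}v_{-1},\qquad\beta=f_{c-1}\cdots f_1f_0.
\]
Their effect on $L^i$ is
\[
\begin{array}{c|cc}
 & i<0 & i\ge0\\ \hline
\alpha & p^{-i-1}V & 1\\
\beta & 1 & p^iF.
\end{array}
\]
For $i<0$ there are $-i$ integers $n$ with $i\le n\le-1$. So Lemma \ref{hodge}
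shows that $\Cone(\alpha)$ has finite cohomology and that
\[
\chi^\times(\alpha)=q^{\chi(L,0)}.
\]
The map $v_c$ is multiplication by $p$ on $sL$. So Lemma \ref{hodge} and
Nakayama's lemma show that $H^*(sL)$ is finitely generated over $\Z_p$. The
same is then true of $H^*(\Ny^0)$.

By (\ref{complete}), $\alpha-\beta$ is a quasi-isomorphism on $L^i$ for every
$i\ne0$. On $L^0$ it is $1-F$. Therefore, by Lemma \ref{ext},
\[
\Fib(\alpha-\beta)\simeq R\Hom(W,L).
\]
In particular, $\Ha^*(L)$ is finitely generated.

The table shows that $\beta=\varphi\alpha$ after tensoring with $\Q$. For
$Y=H^j(sL)_\Q$ we have
\[
\det\nolimits_{\Q_p}(1-\varphi\mid Y)=\det\nolimits_K(1-\varphi^a\mid Y),
\]
because $K\otimes_{\Q_p}Y$ is the direct sum of the $a$ Galois conjugates of
$Y$, which $\varphi$ permutes cyclically. Lemma \ref{index} now gives the
formula.
\end{proof}

\section{Finite generation}

From now on we assume the Tate and Beilinson conjectures. They enter only
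through the next lemma.

\begin{lemma}\label{corr}
Let $X$ be a connected smooth projective variety over $k$ of dimension $e$,
and let $r\ge0$. There is a polynomial $g\in\Q[t]$ with $g(q^r)=1$ such that
\[
g(\pi)=\sum\nolimits_{i=1}^nw_i\times z_i\quad\text{in }\CH^e(X\times X)_\Q
\]
for some $z_i\in\CH^r(X)_\Q$ and $w_i\in\CH^{e-r}(X)_\Q$. On
$H^*(\bar X,\Q_\ell)$, this correspondence is the projector onto the
generalized eigenspace of $\pi$ for $q^r$.
\end{lemma}

\begin{proof}
Write $H^*(\bar X,\Q_\ell)=Y_0\oplus Y_1$, with $\pi-q^r$ nilpotent on $Y_0$
and invertible on $Y_1$. By Deligne (1974), the characteristic polynomial of
$\pi$ on $H^j$ has rational coefficients, and its roots have absolute value
$q^{j/2}$. So $n=\dim Y_0$ is the order of the pole of $Z(X,t)$ at $q^{-r}$.

The Tate conjecture provides cycles $z_1,\dots,z_n$ and $w_1,\dots,w_n$ whose
matrix of intersection numbers is the identity. The classes of the $z_i$ are
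independent and satisfy $\pi z_i=q^rz_i$. Hence they form a basis of $Y_0$,
and $\pi=q^r$ on $Y_0$. For the Poincar\'e pairing we have
$\langle\pi y,\pi w_i\rangle=q^e\langle y,w_i\rangle$, and
$\pi w_i=q^{e-r}w_i$. So $\langle-,w_i\rangle$ vanishes on
$(\pi-q^r)Y_1=Y_1$. Therefore $\sum w_i\times z_i$, which acts by
$y\mapsto\sum\langle y,w_i\rangle z_i$, is the projector onto $Y_0$ along
$Y_1$.

Let $g\in\Q[t]$ be the characteristic polynomial of $\pi$ on $Y_1$, scaled so
that $g(q^r)=1$. Then $g(\pi)$ is the same projector. The difference of the
two correspondences is thus homologically trivial, hence numerically trivial,
hence zero by the Beilinson conjecture.
\end{proof}

\begin{proposition}\label{fg}
For every $P\in\DM(k)$, the group $\Ha^*(P)$ is finitely generated, and
$\Ha^*(P)\otimes\Z_l\to\Ha^*(r_lP)$ is bijective for every prime $l$.
\end{proposition}

\begin{proof}
By (D3) and Propositions \ref{ell} and \ref{p}, the group $\Ha^*(P/l)$ is
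finite. It maps onto the kernel of $l$ on $\Ha^*(P)$. Hence the kernel of
every nonzero integer on $\Ha^*(P)$ is finite. This gives the following
criterion.
\begin{quote}
If multiplication by some nonzero integer on $\Ha^*(P)$ factors through a
finitely generated group, then $\Ha^*(P)$ is finitely generated.
\end{quote}

Let $\mathcal C$ be the class of $P$ for which $\Ha^*(P)$ is finitely
generated. It is stable under shifts and cones in $\DM(k)$, and it contains
$\one$ by (D2). If $P$ is a retract in $\DM(k)_\Q$ of some $P'\in\mathcal C$,
then a nonzero multiple of $\mathrm{id}_P$ factors through $P'$ in $\DM(k)$,
and so $P\in\mathcal C$ by the criterion. Every morphism of $\DM(k)_\Q$ is a
rational multiple of a morphism of $\DM(k)$. Hence $\mathcal C$ is stable
under shifts, cones and direct summands in $\DM(k)_\Q$.

By (D5), it remains to treat $P=hX(r)$. By Lemma \ref{corr} and (D4), the
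endomorphism $g(\pi)$ of $P$ factors in $\DM(k)_\Q$ as
\begin{equation}\label{factor}
hX(r)\xrightarrow{(w_i)}\one[-2r]^{\oplus n}\xrightarrow{(z_i)}hX(r).
\end{equation}
For a sufficiently divisible integer $m>0$, the polynomial $mg$ has integer
coefficients and $(mg)(\pi)$ factors through $\one[-2r]^{\oplus n}$ in
$\DM(k)$. It acts on $\Ha^*(P)$ as $mg(q^r)=m$, and so the criterion applies.

Finally, the cone of $R\Hom(\one,P)\otimes\Z_l\to R\Hom(\one,r_lP)$ has
finitely generated cohomology over $\Z_l$, and it vanishes modulo $l$ by (D3).
It is therefore zero.
\end{proof}

\begin{aside}
For Theorem \ref{main}, the Beilinson conjecture can be replaced by the
nilpotence of homologically trivial correspondences. Indeed, if
$(g(\pi)-\sum w_i\times z_i)^s=0$, then $g(\pi)^s$ factors through a finite
sum of copies of $\one[-2r]$, and $g^s$ serves in place of $g$. So Proposition
\ref{fg} also gives Theorem 6.20 of MR, without its exception at $p$.
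\end{aside}

\section{Proof of Theorem \ref{main}}

By (D2) and \eqref{twist}, we may replace $P$ by $P(r)$ and assume that $r=0$.
The complex in the theorem is then $E(P)$. Statement (a) follows from
Propositions \ref{fg} and \ref{ell}(a). By Propositions \ref{fg} and
\ref{ell}(c), condition (S) says exactly that $E(P)_\Q$ is exact. Assume this,
and write $\delta$ for the differential of $E(P)$.

For each $j$, choose $x_{j,1},\dots,x_{j,\rho_j}\in\Ha^j(P)$ whose images
under $\delta$ form a basis of $\delta\Ha^j(P)_\Q$. By exactness, the
$x_{j,i}$ and the $\delta x_{j-1,i}$ together form a basis of $\Ha^j(P)_\Q$.
Each $x_{j,i}$ is a morphism $\one[-j]\to P$. Complete their sum to a
distinguished triangle
\[
P_0\to P\to P_1\to P_0[1],\qquad
P_0=\bigoplus\nolimits_j\one[-j]^{\oplus\rho_j}.
\]
By (D2), the complex $E(P_0)$ is exact, and $\Ha^j(P_0)$ is free on generators
that map to the $x_{j,i}$ and the $\delta x_{j-1,i}$. So
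$\Ha^*(P_0)\to\Ha^*(P)$ is injective with finite cokernel. Hence $\Ha^*(P_1)$
is finite, and
\[
0\to E(P_0)\to E(P)\to E(P_1)\to0
\]
is an exact sequence of complexes. It follows that $E(P)$ has finite
cohomology, and that
\[
\chi^\times(E(P))=\chi^\times(E(P_1))=\prod\nolimits_j[\Ha^j(P_1)]^{(-1)^j}.
\]

By Proposition \ref{fg}, $\Ha^*(r_lP_1)$ is the $l$-primary part of
$\Ha^*(P_1)$. Apply Propositions \ref{ell}(b) and \ref{p} to the $r_lP_1$.
They show that $Z(P_1,1)$ is a nonzero rational number, and their product over
all $l$ is
\begin{equation}\label{final}
|Z(P_1,1)|=\chi^\times(E(P))\cdot q^{\chi(P_1,0)}.
\end{equation}

Zeta functions are multiplicative in triangles, and so
\[
Z(P,t)=(1-t)^{-\rho}Z(P_1,t),\qquad\rho=\sum\nolimits_j(-1)^j\rho_j.
\]
Since $\Ha^j(P)$ has rank $\rho_j+\rho_{j-1}$, and
\[
\sum\nolimits_j(-1)^{j+1}j(\rho_j+\rho_{j-1})=\sum\nolimits_j(-1)^j\rho_j,
\]
this proves (b). The function $\chi(-,0)$ is additive in triangles. It
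vanishes on $\one$, because \eqref{square} shows that $h^{i,j}(W)=0$ for
$i<0$. So $\chi(P_1,0)=\chi(P,0)$, and \eqref{final} is the formula in (c).
\qed

\section{Voevodsky motives}

We now prove Theorem \ref{geom}. Twists of geometric objects are geometric, so
we may take $r=0$. A variety over $k'$ is also a variety over $k$, and so the
two conjectures hold over $k'$. If $\varphi$ has a nontrivial Jordan block
with eigenvalue $1$, then so does each of its positive powers. We may
therefore suppose that $k'=k$ and that $P$ is an object of
$\DM_{\mathrm{gm}}(k,\Q)^{\mathrm{opp}}$.

In this category, $\Hom(\one,\one[j])$ is $\Q$ for $j=0$ and zero otherwise,
and the statements (D4) and (D5) hold. See Voevodsky (2000), together with
Geisser and Levine (2000) for the action of $\pi$ and Bondarko (2011) for
generation. Moreover, $\ell$-adic cohomology extends to a cohomological
functor $H^*_\ell$ on it, compatible with twists (Ivorra 2007).

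Let $G^j(P)\subset H^j_\ell(P)$ be the generalized eigenspace of $\varphi$ for
the eigenvalue $1$. Realization defines a map of cohomological functors
\[
c_P\colon\Hom(\one,P[j])\otimes\Q_\ell\to G^j(P),
\]
whose image is fixed by $\varphi$. It is bijective for $P=\one$. For
$P=hX(r)$, the endomorphism $g(\pi)$ of Lemma \ref{corr} is the identity on
both sides. By \eqref{factor}, $c_P$ is then a retract of the corresponding
map for $\one[-2r]^{\oplus n}$, and so it is bijective. By (D5) and the five
lemma, $c_P$ is bijective for all $P$. Hence $\varphi$ is the identity on
every $G^j(P)$, which is (S). \qed

\section*{References}

\begingroup\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{1pt}\setlength{\parsep}{0pt}}
\item Bondarko, M.\,V. 2011. $\Z[1/p]$-motivic resolution of singularities.
\emph{Compos. Math.} 147, 1434--1446.
\item de Jong, A.\,J. 1996. Smoothness, semi-stability and alterations.
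\emph{Publ. Math. IH\'ES} 83, 51--93.
\item Deligne, P. 1974. La conjecture de Weil. I. \emph{Publ. Math. IH\'ES}
43, 273--307.
\item Ekedahl, T. 1985. On the multiplicative properties of the de Rham--Witt
complex. II. \emph{Ark. Mat.} 23, 53--102.
\item Ekedahl, T. 1986. \emph{Diagonal complexes and $F$-gauge structures}.
Hermann, Paris.
\item Geisser, T. 1998. Tate's conjecture, algebraic cycles and rational
$K$-theory in characteristic $p$. \emph{$K$-Theory} 13, 109--122.
\item Geisser, T. 2004. Weil-\'etale cohomology over finite fields.
\emph{Math. Ann.} 330, 665--692.
\item Geisser, T. and Levine, M. 2000. The $K$-theory of fields in
characteristic $p$. \emph{Invent. Math.} 139, 459--493.
\item Hyslop, L. 2024. Special values without semi-simplicity via $K$-theory.
arXiv:2404.18367.
\item Illusie, L. 1983. Finiteness, duality, and K\"unneth theorems in the
cohomology of the de Rham Witt complex. \emph{Lecture Notes in Math.} 1016,
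20--72.
\item Illusie, L. 2026. Recent developments on zeta values over finite fields,
after S.~Mondal. Notes, available on the author's web page.
\item Illusie, L. and Raynaud, M. 1983. Les suites spectrales associ\'ees au
complexe de de Rham--Witt. \emph{Publ. Math. IH\'ES} 57, 73--212.
\item Ivorra, F. 2007. R\'ealisation $\ell$-adique des motifs triangul\'es
g\'eom\'etriques. I. \emph{Doc. Math.} 12, 607--671.
\item Kahn, B. 2003. \'Equivalences rationnelle et num\'erique sur certaines
vari\'et\'es de type ab\'elien sur un corps fini. \emph{Ann. Sci. \'Ec. Norm.
Sup.} 36, 977--1002.
\item Kahn, B. 2012. The full faithfulness conjectures in characteristic $p$.
arXiv:1209.4322.
\item Milne, J.\,S. 1986. Values of zeta functions of varieties over finite
fields. \emph{Amer. J. Math.} 108, 297--360. Addendum, arXiv:1210.7460.
\item Milne, J.\,S. and Ramachandran, N. 2013. Motivic complexes and special
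values of zeta functions. arXiv:1311.3166. (Cited as MR.)
\item Milne, J.\,S. and Ramachandran, N. 2015. The $p$-cohomology of algebraic
varieties and special values of zeta functions. \emph{J. Inst. Math. Jussieu}
14, 801--835. arXiv:1310.4469.
\item Mondal, S. 2025. Zeta function of $F$-gauges and special values.
arXiv:2501.05027.
\item Morin, B. 2016. Milne's correcting factor and derived de Rham
cohomology. \emph{Doc. Math.} 21, 39--48.
\item Nygaard, N. 1981. Slopes of powers of Frobenius on crystalline
cohomology. \emph{Ann. Sci. \'Ec. Norm. Sup.} 14, 369--401.
\item Soul\'e, C. 1984. Groupes de Chow et $K$-th\'eorie de vari\'et\'es sur
un corps fini. \emph{Math. Ann.} 268, 317--345.
\item Tate, J. 1966. On the conjectures of Birch and Swinnerton-Dyer and a
geometric analog. \emph{S\'eminaire Bourbaki}, Expos\'e 306.
\item Tate, J. 1994. Conjectures on algebraic cycles in $\ell$-adic
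cohomology. \emph{Proc. Sympos. Pure Math.} 55, Part 1, 71--83.
\item Voevodsky, V. 2000. Triangulated categories of motives over a field.
\emph{Ann. of Math. Stud.} 143, 188--238.
\item Zhang, Y. 2026. The stacky approach to de Rham--Witt cohomology.
arXiv:2610.28149.
\end{list}
\endgroup

\end{document}
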